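# The critical–concave Kirchhoff equation: optimal range and global multiplicity of positive solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study −(a+b∫|∇u|²)Δu = u⁵+λu^{q−1}, 1<q<2, in a smooth bounded domain of ℝ³. Two positive solutions were known to exist for small λ. We find the optimal b-independent range of λ, and show that the largest λ admitting a positive solution is finite and of exact order (√a+b)^{(6−q)/2}. In every domain, with finitely many exceptional values of λ, there are two positive solutions whenever there is one. For balls, and for all domains when b/√a is small, we obtain the full Ambrosetti–Brezis–Cerami alternative.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^3$ is a smooth bounded domain, $1<q<2$, $a\ge0$ and $b>0$. We write $\|u\|^2=\langle u,u\rangle=\int_\Omega|\nabla u|^2$, denote the $L^s$ norm by $|\cdot|_s$, and set
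$$r=q-1,\qquad \gamma=\frac{6-q}{2}.$$
For $\lambda>0$ we consider
$$-(a+b\|u\|^2)\Delta u=u^5+\lambda u^{q-1},\qquad u>0\text{ in }\Omega,\qquad u\in H_0^1(\Omega). \tag{K}$$
Its solutions are the nonzero critical points of
$$I(u)=\frac a2\|u\|^2+\frac b4\|u\|^4-\int_\Omega\Big(\frac16u_+^6+\frac\lambda q u_+^q\Big).$$

### Known results

The local counterpart of (K) is
$$-\Delta v=f_\mu(v):=v^5+\mu v^r,\qquad v>0\text{ in }\Omega,\qquad v\in H_0^1(\Omega). \tag{S}$$
We use the following part of the theorem of Ambrosetti, Brezis and Cerami [2].

> There is $\mu^*\in(0,\infty)$ such that (S) has no solution for $\mu>\mu^*$. For $0<\mu<\mu^*$ it has a pointwise minimal solution $v_\mu$, which increases with $\mu$.

They also found a solution for $\mu=\mu^*$ and a second solution for every $\mu<\mu^*$.

For (K), the results known to us concern small $\lambda$.

- Sun and Liu [15] found one solution.
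- Lei, Liu and Guo [10] found two solutions when $b$ is also small.
- Tang, Li and Li [16, Theorem 1.1] removed the restriction on $b$. For $a>0$ they found a ground state of negative energy and a mountain pass solution of positive energy. Their proof covers a range $\lambda<c(q)|\Omega|^{-(6-q)/6}a^{\gamma/2}$, and they remark that the method adapts to $a=0$.

A small-$\lambda$ statement of the same type appears in the earlier preprint [17]. See [3] for recent work in dimension four.

### New results

We show in Section 4 that (S) has exactly one solution $v^*$ for $\mu=\mu^*$. Put
$$E^*=\|v^*\|^2,\qquad T(E)=\frac{bE+\sqrt{b^2E^2+4a}}2,\qquad \Lambda_0=\mu^*\,T(E^*)^\gamma .$$
Then $\Lambda_0>\mu^*a^{\gamma/2}$, and $\Lambda_0$ is comparable to $(\sqrt a+b)^\gamma$. Let $\mathcal L$ be the set of $\lambda>0$ for which (K) has a solution. In the following statements, $c,C,\beta_0$ are positive constants depending only on $\Omega$ and $q$.

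**Theorem 1.**

**(A)** For every $\lambda\in(0,\Lambda_0]$, (K) has at least two solutions. One of them, $u_\lambda$, is a strict local minimizer of $I$ with $I(u_\lambda)<0$. Another lies at a mountain pass level above $I(u_\lambda)$.

**(B)** The set $\mathcal L$ is a finite union of intervals and points. It has a largest element $\Lambda$, and
$$\Lambda_0<\Lambda\le\mu^*T(C)^\gamma,\qquad \Lambda\le C\Lambda_0 .$$
For all but finitely many $\lambda\in\mathcal L$, (K) has at least two solutions.

**(C)** Suppose that $\Omega$ is a ball, or that $b\le\beta_0\sqrt a$. Then (K) has at least two solutions for $0<\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$.

If $b\le\beta_0\sqrt a$, there are exactly two solutions for $\Lambda_0\le\lambda<\Lambda$ and exactly one for $\lambda=\Lambda$. Moreover $\Lambda\le(1+Cb^2/a)\Lambda_0$.

Since $T(C)\to\sqrt a$ as $b\to0$, parts (A) and (B) give the optimal range for the multiplicity statement of [16].

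**Corollary 2.** Let $a>0$. Problem (K) has two solutions for every $b>0$ if and only if
$$\lambda\le\mu^*a^{(6-q)/4}.$$
For any larger $\lambda$, it has no solution when $b$ is small.

The next theorem recovers the energy signs of [16] on a range that grows with $b$. It also gives the exact order of the blow-up as $\lambda\to0$, which [16] proves without a rate.

**Theorem 3.** Let $\lambda\le\Lambda_0$ and let $u\ne u_\lambda$ solve (K). If $\lambda<c\Lambda_0$, then $I(u)>0$. In all cases
$$|u|_\infty\le C(\sqrt a+b)^{1/2}(\Lambda_0/\lambda)^{1/(2-q)} .$$
If $\Omega$ is strictly star-shaped, the reverse inequality holds with $c$ in place of $C$.

For a general domain and large $b/\sqrt a$, we do not decide whether $\mathcal L$ is connected, or whether exceptional values below $\Lambda$ occur in (B). We also do not claim that $u_\lambda$ is a ground state on all of $(0,\Lambda_0]$.

### Method and credits

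We replace the Palais–Smale threshold estimates of [10, 16] by a priori bounds for all solutions. Several ingredients are classical.

- Rescaling a Kirchhoff equation to a local one appears in [1, 4].
- The Kelvin transform near the boundary is due to de Figueiredo, Lions and Nussbaum [8].
- Our interior estimate is a sup × inf inequality of Schoen's type. Its proof by moving spheres follows ideas of Li–Zhang [12] and Li–Li [11].
- The analysis of the fold follows Crandall and Rabinowitz [6].
- The use of analyticity in global bifurcation goes back to Dancer [7]. Here we combine it with Sullivan's parity theorem [14].

## 2. Reduction to the local problem

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\overline\Omega$, and let $\nu$ be the outer unit normal. Set
$$X=\{v\in C^1(\overline\Omega):v|_{\partial\Omega}=0\},\qquad P=\{v\in X:\inf_\Omega v/d>0\}.$$
The set $P$ is open in $X$. By the Brezis–Kato estimate, Schauder theory and Hopf's lemma, positive weak solutions of the equations below lie in $C^2(\overline\Omega)\cap P$.

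The Hölder, Hardy and Sobolev inequalities give, for $w\in H_0^1(\Omega)$,
$$\int |g|\frac{w^2}{d}\le|g|_3\,|w/d|_2\,|w|_6\le C|g|_3\|w\|^2,\qquad \int\frac{w^2}d\le C\|w\|\,|w|_2. \tag{1}$$
In particular, $w\mapsto\int Vw^2$ is weakly sequentially continuous if $|V|\le C/d$. This applies to $V=f_\mu'(v)$ with $v\in P$.

Let $\mathcal S\subset(0,\infty)\times P$ be the set of pairs $(\mu,v)$ solving (S), and define
$$\ell(\mu,v)=\mu\,T(\|v\|^2)^\gamma .$$
The function $T$ is analytic on $(0,\infty)$, $T'>0$, and $T(E)/E$ is nonincreasing. Also $\max(\sqrt a,bE)\le T(E)\le\sqrt a+bE$.

**Lemma 4.** The map $(\mu,v)\mapsto u=T(\|v\|^2)^{1/2}v$ is a bijection from $\mathcal S\cap\{\ell=\lambda\}$ onto the set of solutions of (K).

*Proof.* Given a solution $u$, put $t=(a+b\|u\|^2)^{1/2}$, $v=t^{-1/2}u$ and $\mu=\lambda t^{-\gamma}$. Then $(\mu,v)\in\mathcal S$ and $t^2=a+bt\|v\|^2$. The only positive root of this equation is $t=T(\|v\|^2)$. The computation is reversible. ∎

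## 3. A priori estimates

For later use we treat a slightly more general problem:
$$-\Delta v=f(v):=v^p+\mu v^r+\eta,\quad v>0,\quad v\in H^1_0(\Omega),\qquad 4\le p\le5,\ \ \mu>0,\ \ \eta\ge0. \tag{2}$$
Let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair, with $\varphi_1>0$ and $\max\varphi_1=1$.

**Proposition 5.** With constants depending only on $\Omega$ and $q$, every solution of (2) satisfies
$$\mu\le C,\qquad v\ge c\,\mu^{1/(2-q)}\varphi_1, \tag{3}$$
$$|v|_\infty\le C\mu^{-\frac{2}{(p-3)(2-q)}},\qquad \|v\|^2\le C\mu^{-\frac{5-p}{(p-3)(2-q)}}. \tag{4}$$

The proof uses one comparison lemma twice. Extend $v$ by zero outside $\Omega$. Given a centre $y\in\mathbb R^3$, put
$$x^t=y+\frac{t^2(x-y)}{|x-y|^2},\qquad v^{[t]}(x)=\frac t{|x-y|}\,v(x^t).$$

**Lemma 6.** Let $v$ solve (2). Let $0<t_1<R\le\infty$, with $y\notin\overline\Omega$ if $R=\infty$. Set
$$\Sigma_t=\{x\in\Omega:\ t^2/R<|x-y|<t\}.$$
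Assume that for all $t\in(0,t_1]$:

1. $x^t\in\Omega$ for every $x\in\Sigma_t$;
2. $v\le v^{[t]}$ on $\partial\Sigma_t$.

Then $v\le v^{[t]}$ in $\Sigma_t$ for all $t\in(0,t_1]$, and
$$(x-y)\cdot\nabla v(x)+\tfrac12v(x)\ge0\qquad\text{for }x\in\Omega,\ 0<|x-y|\le t_1. \tag{5}$$
If $R=\infty$, the second assumption is automatic.

*Proof.* The last assertion holds because $v=0$ on $\partial\Omega$ and $v=v^{[t]}$ on $\partial B_t(y)$.

In $\Sigma_t$ we have $k:=t/|x-y|>1$ and $v^{[t]}>0$. Since $f(s)/s^5$ is strictly decreasing,
$$-\Delta v^{[t]}=k^5f(v^{[t]}/k)>f(v^{[t]})\quad\text{in }\Sigma_t. \tag{6}$$
Let $D_t=\{x\in\Sigma_t:v>v^{[t]}\}$ and $w=(v-v^{[t]})\mathbf 1_{D_t}\in H_0^1(\Sigma_t)$. On $D_t$,
$$f(v)-f(v^{[t]})\le(pv^{p-1}+\mu v^{r-1})w\le C_v\,w/d,$$
where $C_v$ does not depend on $t$. Testing with $w$ and using (1) gives $\|w\|^2\le CC_v|D_t|^{1/3}\|w\|^2$. So there is $\kappa>0$, independent of $t$, such that either $D_t=\emptyset$ or $|D_t|\ge\kappa$.

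The set $\{t\in(0,t_1]:D_t=\emptyset\}$ therefore contains all small $t$. It is closed by continuity.

It is also open. Suppose $D_t=\emptyset$. By (6) and the monotonicity of $f$, the nonnegative function $v^{[t]}-v$ is strictly superharmonic in $\Sigma_t$, hence positive there. Thus $\mathbf 1_{D_s}\to0$ almost everywhere as $s\to t$. So $|D_s|<\kappa$, and $D_s=\emptyset$, for $s$ near $t$.

This proves the comparison. Along a ray from $y$ it reads $g(s)\le g(t^2/s)$, where $g(s)=s^{1/2}v(y+s\theta)$ and $|\theta|=1$. Letting $s\uparrow t$ gives $g'(t)\ge0$, which is (5). ∎

*Proof of Proposition 5.*

**Step 1: proof of (3).** We have $\int(f(v)-\lambda_1v)\varphi_1=0$. If $\mu$ exceeds a constant independent of $p$ and $\eta$, then $f(s)>\lambda_1s$ for all $s>0$. Hence $\mu\le C$.

Let $\kappa=\inf v/\varphi_1>0$. Then $-\Delta v\ge\mu\kappa^r\varphi_1$, so $v\ge\mu\kappa^r\varphi_1/\lambda_1$. Therefore $\kappa^{1-r}\ge\mu/\lambda_1$.

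**Step 2: the boundary.** Choose $\rho>0$ such that $B_{2\rho}(\xi+2\rho\nu(\xi))$ is disjoint from $\Omega$ for all $\xi\in\partial\Omega$. With $y=\xi+\rho\nu(\xi)$, this implies
$$|x-y|^2\ge\rho^2+\tfrac12|x-\xi|^2\qquad(x\in\overline\Omega).$$
Also $(\xi-y)\cdot\nu(\xi)=-\rho$. So there is $\delta\in(0,\rho]$, independent of $\xi$, such that $(z-y)\cdot\nu(z)<0$ for all $z\in\partial\Omega$ with $|z-y|\le\rho+3\delta$. Consequently a ray from $y$ that has entered $\Omega$ cannot reach $\partial\Omega$ again within distance $\rho+3\delta$ of $y$. Decrease $\delta$ so that $(\xi,s)\mapsto\xi-s\nu(\xi)$ gives normal coordinates on $\{d\le\delta\}$.

Apply Lemma 6 with $R=\infty$ and $t_1=\rho+\delta$. Its first assumption holds because, for $x\in\Sigma_t$,
$$|x-y|<|x^t-y|\le(\rho+\delta)^2/\rho\le\rho+3\delta .$$
By (5), $(\rho+s)^{1/2}v(\xi-s\nu(\xi))$ is nondecreasing on $[0,\delta]$. Hence
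$$v(\xi-s\nu(\xi))\le\sqrt2\,v(\xi-s'\nu(\xi))\qquad(0\le s\le s'\le\delta). \tag{7}$$

From now on put $R=\delta/4$, $K=\{d\ge R\}$, $A=|v|_\infty$ and $m=\min_Kv$. By (7), there is $x_0$ with $d(x_0)\ge4R$ and $v(x_0)\ge A/\sqrt2$.

Now use (7) with $s'=s+R$, the inequality $f(\sqrt2s)\le2^{5/2}f(s)$, and the positive lower bound of the Green function on $K\times K$. They give
$$\int_\Omega f(v)\le C\int_Kf(v)\le Cm. \tag{8}$$

**Step 3: the interior.** Let $\tau=Rm/(2A)\le R/2$. If $d(y)\ge2R$, then $\overline B_R(y)\subset K$. For $t\le\tau$, the set $\Sigma_t$ is an annulus whose reflection lies in $B_R(y)$. On its inner sphere, $v^{[t]}\ge Rm/t\ge A\ge v$. So Lemma 6 applies with $t_1=\tau$.

Given $x$ with $d(x)\ge3R$, use (5) with $y=x-\tau\theta$ for every unit vector $\theta$. We obtain
$$|\nabla\log v|\le\frac1{2\tau}\quad\text{on }\{d\ge3R\}.$$
Thus $v\ge A/\sqrt{2e}\ge A/3$ on $B_\tau(x_0)$, and $-\Delta v\ge(A/3)^{p-1}v$ there. Testing with the first eigenfunction of this ball gives $(A/3)^{p-1}\le\pi^2/\tau^2$. This says $A^{p-3}m^2\le C$. By (8),
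$$A^{(p-3)/2}\int_\Omega f(v)\le C. \tag{9}$$

By (3), $\int f(v)\ge\mu\int v^r\ge c\mu^{1/(2-q)}$. So (9) gives the first bound in (4). The second follows from $\|v\|^2\le A\int f(v)\le CA^{(5-p)/2}$. ∎

**Corollary 7.** We have $\overline E:=\sup_{\mathcal S}\|v\|^2<\infty$. For every $\varepsilon>0$, the sets $\mathcal S\cap\{\mu\ge\varepsilon\}$ and $\mathcal S\cap\{\ell\ge\varepsilon\}$ are compact.

*Proof.* Take $p=5$ and $\eta=0$ in Proposition 5. This bounds $\overline E$. The first set is precompact in $\mathbb R\times X$ by (4) and $W^{2,s}$ estimates, and its limit points lie in $\mathcal S$ by (3). The second set is compact because $\ell\le\mu T(\overline E)^\gamma$. ∎

## 4. The minimal branch and its fold

The set $\mathcal S$ is the zero set of
$$F:(0,\infty)\times P\to X,\qquad F(\mu,v)=v-(-\Delta)^{-1}f_\mu(v).$$
This map is real analytic. Indeed, $v^r=d^r(v/d)^r$, the map $v\mapsto v/d$ is bounded and linear from $X$ to $L^\infty$, and $w\mapsto w^r$ is analytic on $\{w\in L^\infty:\operatorname{ess\,inf}w>0\}$. Since $(-\Delta)^{-1}:L^\infty\to X$ is compact, $F_v$ is a compact perturbation of the identity.

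For $(\mu,v)\in\mathcal S$ define, on $H_0^1(\Omega)$,
$$Q(h,\psi)=\langle h,\psi\rangle-\int f_\mu'(v)h\psi,\qquad Q(h)=Q(h,h).$$
Although $f_\mu$ is not convex, the equation is convex in $\log v$. The next lemma expresses this. Put $\Theta(t)=e^t-1-t\ge0$.

**Lemma 8.** Let $(\mu,v),(\tilde\mu,\tilde v)\in\mathcal S$ and $\zeta=\log(\tilde v/v)$. Then $v\zeta\in H_0^1(\Omega)$, and for all $0\le\psi\in H_0^1(\Omega)$,
$$Q(v\zeta,\psi)\ge\int\Big(v^5\,\Theta(4\zeta)+(\tilde\mu-\mu)v^re^{(r-1)\zeta}\Big)\psi . \tag{10}$$

*Proof.* Since $v,\tilde v\in P$, both $\zeta$ and $\nabla(v\zeta)=(\zeta-1)\nabla v+e^{-\zeta}\nabla\tilde v$ are bounded. So $v\zeta\in H_0^1(\Omega)$. The two equations give, in $\Omega$,
$$-\Delta(v\zeta)-f_\mu'(v)v\zeta=v|\nabla\zeta|^2+v^5\Theta(4\zeta)+\mu v^r\Theta((r-1)\zeta)+(\tilde\mu-\mu)v^re^{(r-1)\zeta}.$$
Drop the first and third terms on the right. This proves (10) for $0\le\psi\in C_c^\infty(\Omega)$, and the general case follows by density. ∎

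**Proposition 9.**

(a) For $\mu<\mu^*$, the form $Q$ at $(\mu,v_\mu)$ is positive definite.

(b) For $\mu=\mu^*$, (S) has exactly one solution $v^*=:v_{\mu^*}$. There $Q\ge0$, and $\{h:Q(h)=0\}=\mathbb R\phi$ for some $\phi\in X$ with $\phi>0$ and $\|\phi\|=1$.

(c) The map $\mu\mapsto\ell(\mu,v_\mu)$ is an increasing bijection from $(0,\mu^*]$ onto $(0,\Lambda_0]$.

(d) Near $(\mu^*,v^*)$, the set $\mathcal S$ is an analytic arc $(\mu(s),v(s))$ passing through this point at $s=0$. It satisfies $\mu'(0)=0$, $v'(0)=\phi$ and $\mu''(0)<0$.

*Proof.* (a) Write $v=v_\mu$. By weak continuity, $\kappa=\max_{\|\psi\|=1}\int f_\mu'(v)\psi^2>0$ is attained at some $\psi\ge0$. This function satisfies $-\kappa\Delta\psi=f'_\mu(v)\psi$. Apply (10) with $\mu<\tilde\mu<\mu^*$ and $\tilde v=v_{\tilde\mu}$, so that $\zeta\ge0$. We get
$$0<Q(v\zeta,\psi)=(\kappa^{-1}-1)\int f_\mu'(v)\,v\zeta\,\psi .$$
Hence $\kappa<1$.

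(b) By monotonicity and Corollary 7, $v_\mu$ converges in $X$ to a solution $v^*$ as $\mu\uparrow\mu^*$. At this solution $Q\ge0$, by (a). The operator $F_v(\mu^*,v^*)$ has a nonzero kernel element $\phi$. Otherwise the implicit function theorem would give solutions for some $\mu>\mu^*$.

If $Q(h)=0$, then $Q(h_+)=Q(h_-)=0$. So $h_+$ and $h_-$ solve the linearized equation and are superharmonic. Each is therefore either zero or positive almost everywhere. Thus every nonzero null vector has a strict sign, and the null space is one-dimensional.

If $\tilde v$ is any solution for $\mu^*$, then (10) with $\psi=\phi$ gives $\int(v^*)^5\Theta(4\zeta)\phi\le0$. So $\tilde v=v^*$.

(c) The map $\mu\mapsto v_\mu\in L^\infty$ is left continuous, because a left limit is a solution lying below $v_\mu$. It is also right continuous at each $\mu<\mu^*$. Indeed, (a) and the implicit function theorem give solutions $w_{\tilde\mu}\to v_\mu$ as $\tilde\mu\downarrow\mu$, and $v_\mu\le v_{\tilde\mu}\le w_{\tilde\mu}$. Hence $\|v_\mu\|^2=\int f_\mu(v_\mu)v_\mu$ is continuous and increasing, and (c) follows.

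(d) Suppose $DF(\mu^*,v^*)(\dot\mu,\dot v)=0$. Then $0=Q(\dot v,\phi)=\dot\mu\int(v^*)^r\phi$. So $\dot\mu=0$ and $\dot v\in\mathbb R\phi$.

The derivative of $(\mu,v)\mapsto(\langle v-v^*,\phi\rangle,F(\mu,v))$ at $(\mu^*,v^*)$ is therefore injective. It is Fredholm of index zero, hence invertible. The local inverse images of the points $(s,0)$ form the arc, and $\mu'(0)=0$, $v'(0)=\phi$.

Apply (10) at $(\mu^*,v^*)$ with $\tilde v=v(s)$ and $\psi=\phi$. Here $\zeta=s\phi/v^*+O(s^2)$ in $L^\infty$. Dividing by $s^2$ and letting $s\to0$ gives
$$0\ge8\int(v^*)^3\phi^3+\tfrac12\mu''(0)\int(v^*)^r\phi .$$
So $\mu''(0)<0$. ∎

## 5. Proof of Theorem 1(A)

Fix $\lambda\in(0,\Lambda_0]$. By Proposition 9(c), $\lambda=\ell(\mu,v_\mu)$ for a unique $\mu\le\mu^*$. Write $v=v_\mu$, $E=\|v\|^2$ and $t=T(E)$, and define $u_\lambda=t^{1/2}v$.

### The local minimizer

Let $J(w)=\frac12\|w\|^2-\int(\frac16w_+^6+\frac\mu qw_+^q)$. Since $t^2=a+bEt$,
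$$I(t^{1/2}w)=t^3J(w)+\frac{bt^2}4(\|w\|^2-E)^2-\frac{bt^2E^2}4 . \tag{11}$$
The inequality $Q(v)\ge0$ reads $4\int v^6\le(2-q)\mu\int v^q$. Therefore
$$J(v)=\frac13\int v^6-\frac{2-q}{2q}\,\mu\int v^q<0,$$
and $I(u_\lambda)<0$.

Next write
$$\tfrac1q(1+s)_+^q=\tfrac1q+s+\tfrac r2s^2+s^2\omega(s),$$
where $\omega$ is bounded and continuous on $\mathbb R$, with $\omega(0)=0$. By (1) and dominated convergence in measure,
$$\int v^{q-2}h^2|\omega(h/v)|\le C|\omega(h/v)|_3\|h\|^2=o(\|h\|^2)\qquad\text{as }\|h\|\to0.$$
Hence (11) yields
$$I(u_\lambda+t^{1/2}h)-I(u_\lambda)=\tfrac12t^3Q(h)+bt^2\langle v,h\rangle^2+o(\|h\|^2).$$

The quadratic form on the right is positive for $h\ne0$. This follows from Proposition 9(a) if $\mu<\mu^*$. If $\mu=\mu^*$, it follows from Proposition 9(b) and
$$\langle v^*,\phi\rangle=\int f_{\mu^*}(v^*)\phi>0. \tag{12}$$
The form is a positive multiple of $\|h\|^2$ plus a weakly continuous form, so it is coercive. Thus $u_\lambda$ is a strict local minimizer, and the infimum of $I$ on every small sphere around $u_\lambda$ exceeds $I(u_\lambda)$.

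### The mountain pass solution

In this subsection constants may depend on $a,b,\lambda$. Let $\hat u$ be a large multiple of $u_\lambda$ with $I(\hat u)<I(u_\lambda)$. Let $\Gamma$ be the set of continuous paths in $H^1_0(\Omega)$ from $u_\lambda$ to $\hat u$. Then
$$c_*:=\inf_{g\in\Gamma}\max_{s}I(g(s))>I(u_\lambda).$$
We show that (K) has a solution at level $c_*$.

For $0<\varepsilon\le1$ put $p=5-\varepsilon$ and
$$I_\varepsilon(u)=\frac a2\|u\|^2+\frac b4\|u\|^4-\int\Big(\frac{u_+^{p+1}}{p+1}+\frac\lambda qu_+^q+\varepsilon u\Big).$$
The linear term ensures that $0$ is not a critical point.

Consider the function $s_+^{p+1}/(p+1)+\varepsilon s-s_+^6/6$. It is nonpositive for $s\le0$, decreasing for $s\ge2$, and tends to $0$ uniformly on $[0,2]$ as $\varepsilon\to0$. So $I_\varepsilon\ge I-o(1)$ uniformly on $H_0^1(\Omega)$.

Also $I_\varepsilon\to I$ uniformly on compact sets, since the convergence is pointwise and the functionals are uniformly Lipschitz on bounded sets. Consequently
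$$c_\varepsilon:=\inf_{g\in\Gamma}\max_sI_\varepsilon(g(s))\to c_* .$$
In particular, $c_\varepsilon>\max\{I_\varepsilon(u_\lambda),I_\varepsilon(\hat u)\}$ for small $\varepsilon$.

Each $I_\varepsilon$ satisfies the Palais–Smale condition. Indeed,
$$I_\varepsilon(u)-\tfrac1{p+1}I_\varepsilon'(u)u\ge\tfrac b{20}\|u\|^4-C\|u\|^q-C\|u\|,$$
so a Palais–Smale sequence $(u_n)$ is bounded. Since $p<5$, a subsequence of $(a+b\|u_n\|^2)u_n$ converges strongly. Along a further subsequence, either $u_n\to0$ or the scalar factor has a positive limit. In both cases $u_n$ converges.

The mountain pass theorem now gives a critical point $U_\varepsilon\ne0$ at level $c_\varepsilon$. Let $M=a+b\|U_\varepsilon\|^2>0$. By the maximum principle, $U_\varepsilon>0$. The function $w_\varepsilon=M^{-1/(p-1)}U_\varepsilon$ solves (2) with parameters
$$\mu_\varepsilon=\lambda M^{-\frac{p-r}{p-1}},\qquad\eta_\varepsilon=\varepsilon M^{-\frac p{p-1}} .$$
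By (3), $M\ge c$. By (4),
$$M=a+bM^{\frac2{p-1}}\|w_\varepsilon\|^2\le a+CM^{\alpha_p},\qquad \alpha_p=\frac2{p-1}+\frac{(p-r)(5-p)}{(p-1)(p-3)(2-q)} .$$
Since $\alpha_p\to\frac12$ as $p\to5$, we get $M\le C$ for small $\varepsilon$.

Hence $\mu_\varepsilon\ge c$, and (3) and (4) give $c\varphi_1\le U_\varepsilon\le C$. By elliptic estimates, a subsequence of $U_\varepsilon$ converges in $C^1(\overline\Omega)$ to a solution $U$ of (K). It satisfies $I(U)=c_*>I(u_\lambda)$. ∎

## 6. Proof of Theorem 1(B)

By Lemma 4, $\mathcal L=\ell(\mathcal S)$. By Corollary 7, $\ell$ attains its maximum $\Lambda$ on $\mathcal S$, and
$$\Lambda\le\mu^*T(\overline E)^\gamma\le(\overline E/E^*)^\gamma\Lambda_0 .$$
Along the arc of Proposition 9(d), (12) gives
$$\frac d{ds}\Big|_{s=0}\ell(\mu(s),v(s))=2\gamma\mu^*T(E^*)^{\gamma-1}T'(E^*)\langle v^*,\phi\rangle>0 .$$
So $\Lambda>\Lambda_0$.

By (A), it remains to study $\lambda\in[\Lambda_0,\Lambda]$. For a space $W$ and $x\in W$, let $\chi_x(W)$ be the Euler characteristic of the local homology $H_*(W,W\setminus\{x\};\mathbb Z_2)$. We use two classical results.

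- **Łojasiewicz** [13]; see also [5]. A bounded semianalytic subset of $\mathbb R^n$ has finitely many connected components. A compact one is homeomorphic to a finite simplicial complex.
- **Sullivan** [14]. Suppose that near $x\in V$ the set $V\subset\mathbb R^n$ is the zero set of finitely many real analytic functions. Then the link of $x$ in $V$ has even Euler characteristic. Equivalently, $\chi_x(V)$ is odd.

**Step 1: a finite-dimensional model.** The map $F$ is analytic and Fredholm. By Lyapunov–Schmidt reduction, near each $z\in\mathcal S$ the set $\mathcal S$ is the zero set of finitely many analytic functions on a finite-dimensional analytic submanifold $N_z\subset\mathbb R\times X$. After shrinking $N_z$, finitely many continuous linear functionals on $\mathbb R\times X$ restrict to coordinates on it.

Cover the compact set $Z=\mathcal S\cap\{\ell\ge\Lambda_0/2\}$ by finitely many such neighbourhoods. Collect their functionals into a linear map $\pi$, which is then locally injective on $Z$. The set of pairs $z\ne z'$ in $Z$ with $\pi z=\pi z'$ is therefore compact. By adding finitely many functionals, we can make $\pi:\mathbb R\times X\to\mathbb R^n$ injective on $Z$.

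The map $\Phi=(\ell,\pi)$ is a homeomorphism from $Z$ onto its image, and an analytic embedding on each chosen $N_z$. So
$$V=\Phi(\mathcal S\cap\{\ell>\Lambda_0/2\})\subset\mathbb R\times\mathbb R^n$$
is a real analytic set near each of its points. For $t\ge\Lambda_0$, the set $W_t=\{(\lambda,x)\in V:\lambda\ge t\}$ is compact and semianalytic. Its points over $\lambda$ correspond bijectively to the solutions of (K).

**Step 2: finiteness.** The sets
$$W_{\Lambda_0}\qquad\text{and}\qquad\{(\lambda,x,x'):(\lambda,x),(\lambda,x')\in W_{\Lambda_0},\ x\ne x'\}$$
are bounded and semianalytic. Their projections to the $\lambda$-axis are thus finite unions of intervals and points. The same is then true of $\mathcal L$, and of the set $\mathcal L_1$ of those $\lambda$ for which (K) has exactly one solution.

**Step 3: parity.** Suppose $\mathcal L_1$ contains an interval $[t,t']$ with $t<t'$. By (A), $t>\Lambda_0$. Put $W=W_t$.

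The part of $W$ over $[t,t']$ is compact and projects bijectively onto $[t,t']$, hence homeomorphically. So the unique point $x_*\in W$ over $t$ has a neighbourhood in $W$ that is a half-open interval with endpoint $x_*$. Thus $\chi_{x_*}(W)=0$. Near every other point $x$ of $W$, the sets $W$ and $V$ coincide, so $\chi_x(W)$ is odd.

Triangulate $W$. For a simplex $\sigma$, let $n(\sigma)$ be the number of simplices having $\sigma$ as a proper face. If $x$ lies in the relative interior of $\sigma$, then
$$\chi_x(W)=\sum_{\sigma'\supseteq\sigma}(-1)^{\dim\sigma'}\equiv1+n(\sigma)\pmod2 .$$
It follows that $x_*$ is a vertex, and that it is the only simplex with $n(\sigma)$ odd. But counting proper faces shows that
$$\sum_\sigma n(\sigma)=\sum_{\sigma'}\big(2^{\dim\sigma'+1}-2\big)$$
is even. This is a contradiction, so $\mathcal L_1$ is finite. ∎

## 7. Proof of Theorem 1(C)

### Small $b/\sqrt a$

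Put $\beta=b/\sqrt a$ and $g(t)=\big((t+\sqrt{t^2+4})/2\big)^\gamma$. Then
$$\ell=a^{\gamma/2}\mu\,g(\beta\|v\|^2),\qquad g(0)=1 .$$
Choose $s_0>0$ such that the arc of Proposition 9(d) is defined, with $\mu''<0$, on $[-s_0,s_0]$. By Corollary 7 and the uniqueness of $v^*$, there is $\mu_0<\mu^*$ such that every point of $\mathcal S$ outside the open arc $|s|<s_0$ has $\mu\le\mu_0$.

Let $H_\beta(s)=\mu(s)\,g(\beta\|v(s)\|^2)$. Then $H_\beta=\mu(\cdot)+O(\beta)$ in $C^2([-s_0,s_0])$. Choose $\beta_0$ so that, for $\beta\le\beta_0$,
$$\mu_0\,g(\beta\overline E)<\mu^*\qquad\text{and}\qquad H_\beta''\le-c<0 .$$

The first condition gives $\ell<\Lambda_0$ outside the open arc, and in particular at its endpoints. So for $\lambda\ge\Lambda_0$, the solutions of (K) correspond exactly to the roots of $a^{\gamma/2}H_\beta(s)=\lambda$. By strict concavity there are two roots for $\Lambda_0\le\lambda<\Lambda$ and one for $\lambda=\Lambda$. Part (A) covers $\lambda<\Lambda_0$.

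Finally, $H_\beta'(0)=O(\beta)$ gives $\max H_\beta\le H_\beta(0)+C\beta^2$. Since $a^{\gamma/2}H_\beta(0)=\Lambda_0$, this yields $\Lambda\le(1+C\beta^2)\Lambda_0$.

### The ball

Let $\Omega=B_{R_0}(0)$. Solutions of (S) are radial, as in [9]. Because $f_\mu$ is not Lipschitz, we check this with Lemma 6.

Take $y=-L\theta$ with $|\theta|=1$ and $L>R_0$, and take $R=\infty$ and $t_1^2=L^2-R_0^2$. A ray from $y$ that meets $\Omega$ does so between distances $\rho_1<\rho_2$ with $\rho_1\rho_2=t_1^2$. So the first assumption of Lemma 6 holds. Letting $L\to\infty$ in $v\le v^{[t_1]}$ gives
$$v(x)\le v(x-2(x\cdot\theta)\theta)\qquad\text{when }x\cdot\theta<0 .$$
As $\theta$ is arbitrary, $v$ is radial.

For $\sigma>0$ consider the initial value problem
$$w''+\frac2sw'+w_+^5+\sigma w_+^r=0,\qquad w(0)=1,\quad w'(0)=0 .$$
While $w>0$, the function $s^2w'$ decreases, so $w\le1$ and $-\Delta w\ge\sigma w$. Hence $w$ has a first zero $z(\sigma)\le\pi/\sqrt\sigma$, and $w'(z(\sigma))<0$.

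The solution is unique: the nonlinearity is locally Lipschitz while $w>0$, and after $z(\sigma)$ the function $w$ is negative and the equation is linear. By uniqueness and the Arzelà–Ascoli theorem, $w$ depends continuously on $\sigma$ in $C^1_{\rm loc}([0,\infty))$. So $z(\sigma)$ is continuous too.

With $k=z(\sigma)/R_0$, the formulas
$$v(x)=k^{1/2}w(k|x|),\qquad\mu=\sigma k^\gamma$$
define a continuous bijection $(0,\infty)\to\mathcal S$. Its inverse $\sigma=\mu\,v(0)^{-2\gamma}$ is also continuous.

Thus $\ell$ is a positive continuous function of $\sigma$. By Corollary 7 it tends to $0$ as $\sigma\to0$ and as $\sigma\to\infty$. It therefore takes every value in $(0,\Lambda)$ at least twice. ∎

## 8. Proof of Theorem 3

Let $u\ne u_\lambda$ correspond to $(\mu,v)\in\mathcal S$, and put $t=T(\|v\|^2)$. By Proposition 9(c), $v$ is not minimal. So $h=v-v_\mu$ is nonnegative and nonzero.

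Since $-\Delta v_\mu\ge\mu v_\mu^r$, Picone's inequality gives $\mu\int v_\mu^{r-1}h^2\le\|h\|^2$. Using the convexity of $s^5$ and the concavity of $s^r$,
$$\|h\|^2\le5\int v^4h^2+r\mu\int v_\mu^{r-1}h^2\le(C\|v\|^4+r)\|h\|^2 .$$
Hence $c\le\|v\|^2\le\overline E$. It follows that, with constants depending only on $\Omega$ and $q$,
$$t\asymp\sqrt a+b,\qquad\mu=\lambda t^{-\gamma}\asymp\lambda/\Lambda_0. \tag{13}$$
The upper bound for $|u|_\infty=t^{1/2}|v|_\infty$ now follows from (4).

For the energy,
$$I(u)=I(u)-\tfrac16I'(u)u\ge\tfrac1{12}t^2\|u\|^2-C\lambda\|u\|^q=t^3\Big(\tfrac1{12}\|v\|^2-C\mu\|v\|^q\Big).$$
By (13), this is positive when $\lambda/\Lambda_0$ is small.

Finally, let $\Omega$ be strictly star-shaped with respect to $0$, and put $N=\int_\Omega f_\mu(v)=\int_{\partial\Omega}|\nabla v|$. The Green function is at most $1/(4\pi|x-y|)$ and $q<3$, so $|v|_q\le CN$. Pohozaev's identity gives
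$$cN^2\le\frac12\int_{\partial\Omega}|\nabla v|^2\,x\cdot\nu=\mu\Big(\frac3q-\frac12\Big)\int v^q\le C\mu N^q .$$
Thus $N\le C\mu^{1/(2-q)}$. Since $c\le\|v\|^2\le N|v|_\infty$, we obtain $|v|_\infty\ge c\mu^{-1/(2-q)}$. By (13), this is the lower bound. ∎

**Remark.** The second solution cannot have positive energy throughout the range of Corollary 2. Take $\lambda=\mu^*a^{\gamma/2}$ and let $b\to0$. Then $\mu\to\mu^*$ uniformly over all solutions of (K). By Corollary 7 and Proposition 9(b), they all converge to $a^{1/4}v^*$. Their energies tend to $a^{3/2}J(v^*)<0$.
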